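\documentclass[a4paper,12pt]{amsart}
\usepackage[textwidth=420pt,hmarginratio={1:1}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Steep}{Steep}

\begin{document}

\title{Planar graphs are non-repetitively $\Delta^{1+o(1)}$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A repetition is a non-empty sequence whose two halves are equal.
We prove that the vertices of a planar graph of maximum degree $\Delta$ can be colored from arbitrary lists of size $\Delta^{1+o(1)}$ so that the colors along a simple path never form a repetition.
The same holds for edge colorings, where the exponent is optimal.
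Both results extend to every proper minor-closed class of graphs.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and $\log$ without a subscript is the binary logarithm.
A \emph{repetition} is a sequence $(c_1,\ldots,c_{2p})$ with $p\geq1$ and $c_i=c_{p+i}$ for all $i\leq p$.
A coloring of the vertices of a graph is \emph{non-repetitive} if there is no simple path whose vertex colors form a repetition.
Non-repetitive edge colorings are defined in the same way.
By the theorem of Thue~\cite{Thue}, three colors suffice for every path.
Alon, Grytczuk, Ha{\l}uszczak and Riordan~\cite{AGHR} introduced these notions for general graphs.
Their question whether planar graphs admit non-repetitive vertex colorings with a bounded number of colors was answered positively by Dujmovi\'c et al.~\cite{DEJWW}.
See Wood~\cite{Wood} for a survey.

A graph is \emph{non-repetitively $k$-choosable} if, whenever each vertex is given a list of $k$ colors, there is a non-repetitive coloring in which every vertex takes a color from its list.
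It is \emph{non-repetitively $k$-edge-choosable} if the analogous statement holds for edges.
For paths, lists of size four suffice~\cite{GPZ}, and Rosenfeld~\cite{Rosenfeld} recently reduced this to three.
For planar graphs no constant suffices.
This was shown for trees by Fiorenzi et al.~\cite{FOOZ}, and for graphs of pathwidth two by G\k{a}gol et al.~\cite{GJKM}.
Gutowski~\cite{Gutowski} proved that a constant does suffice in a plane graph if repetitions are forbidden only on facial paths.

When all paths are considered, it is natural to bound the list size in terms of the maximum degree $\Delta$.
The argument of Alon et al.~\cite{AGHR} gives $O(\Delta^2)$ for every graph, both for vertices and for edges.
Dujmovi\'c et al.~\cite{DJKW} improved the vertex bound to $(1+o(1))\Delta^2$.
Kozik and Micek~\cite{KM} showed that trees are non-repetitively $O(\Delta^{1+\eps})$-choosable for every $\eps>0$.
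To our knowledge, no subquadratic bound has been published for planar graphs.
We prove that the bound for trees holds for all planar graphs, and more generally for graphs that exclude a fixed minor.

\begin{theorem}\label{thm:main}
For every graph $H$ and every $\eps>0$, the $H$-minor-free graphs of maximum degree $\Delta$ are non-repetitively $O(\Delta^{1+\eps})$-choosable and non-repetitively $O(\Delta^{1+\eps})$-edge-choosable.
\end{theorem}

Edges with a common vertex need distinct colors.
Hence the least list size for non-repetitive edge coloring of such a graph is $\Delta^{1+o(1)}$.

We use two known results.
The first concerns the weak coloring numbers of Kierstead and Yang~\cite{KY}.
Let $\prec$ be a linear order on the vertices of a graph.
If $u\prec v$, we say that $u$ is \emph{higher} than $v$.
The \emph{top} of a path is its highest vertex.
Let $W_r(v)$ be the set of vertices $u$ such that $u$ is the top of some path from $v$ to $u$ with at most $r$ edges.
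We call $\prec$ a \emph{$C$-order} if $|W_r(v)|\leq C^r$ for all $v$ and all $r\geq1$.

\begin{theorem}[van den Heuvel et al.~\cite{HOQRS}]\label{thm:order}
Every planar graph has an order with $|W_r(v)|\leq\binom{r+2}{2}(2r+1)$ for all $v$ and $r$.
For $h\geq4$, every $K_h$-minor-free graph has an order with $|W_r(v)|\leq\binom{r+h-2}{h-2}(h-3)(2r+1)$ for all $v$ and $r$.
\end{theorem}

Thus $H$-minor-free graphs have $C$-orders with $C$ depending only on $H$.
We need no other property of these graphs.

The second result is the Local Lemma.
Consider independent random variables.
If an event $E$ is determined by a specified non-empty set $S$ of them, we say that $E$ \emph{uses} the variables in $S$ and has \emph{weight} $2^{|S|}\Pr(E)$.

\begin{theorem}[Local Lemma, see~\cite{AS}]\label{thm:lll}
Consider finitely many events.
If, for every variable, the events that use it have total weight at most $1/2$, then with positive probability none of the events occurs.
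\end{theorem}

This is the general Local Lemma with $x_E$ equal to the weight of $E$.
Indeed, the product of $1-x_{E'}$ over the events $E'$ that share a variable with $E$ is at least $2^{-|S|}$.
A \emph{cover} of an event is a family of events whose union contains it, and the weight of a cover is the total weight of its members.

\section{Result}

As in~\cite{KM,GJKM,Gutowski}, we shrink the lists in stages.
First, each list is replaced by a random sublist of size about $\Delta^{\eps}$.
Many repetitions remain possible after this step, but we show that each of them has a short description.
The description specifies a positive fraction of the colors in one half of the repetition.
It has one of two forms.
A \emph{flat} description is decoded from a single vertex, and such descriptions are excluded by the Local Lemma.
A \emph{steep} description is decoded gradually along a descending sequence of vertices.
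A vertex can lie on too many such sequences for the Local Lemma, so we exclude these descriptions by a greedy pass from high vertices to low ones.
Treating descending paths separately is an idea of Kozik and Micek~\cite{KM}.
The greedy pass is a weight argument in the tradition of Erd\H{o}s and Selfridge~\cite{ES}; see~\cite{RS} for such arguments on words.

Fix an integer $C\geq2$ and $0<\eps\leq1$, and set
$$
R=\Bigl\lceil\frac8\eps\Bigr\rceil,\quad
J=2C^R,\quad
\beta=\frac{\eps}{J+2},\quad
\eta=\frac{\beta\eps}{200R},\quad
p_0=\Bigl\lceil\frac{20}{\eta^3}\Bigr\rceil,\quad
D=\Bigl\lceil\frac{8C^8}{\eta^3}\Bigr\rceil.
$$
Let $G$ be a graph with a $C$-order and with degrees at most $\Delta$.
We assume that $\Delta$ is large in terms of $C$ and $\eps$.
Constants hidden in $O(\cdot)$ depend only on $C$ and $\eps$.
Set
$$
\ell=\lceil4\Delta^{1+4\eps}\rceil,\qquad
m=\lfloor\Delta^{\eps}\rfloor,\qquad
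K=\lfloor\Delta^{\beta}\rfloor,\qquad
\Lambda=\Delta^{1+\eps}.
$$

We treat the two parts of Theorem~\ref{thm:main} together.
The objects to be colored are called \emph{elements}.
They are the vertices of $G$ in the \emph{vertex case} and the edges of $G$ in the \emph{edge case}, so an element has one or two vertices.
Each element $e$ has a list $L(e)$ of exactly $\ell$ colors.
An element is \emph{$r$-near} a vertex $s$ if $s\in W_r(v)$ for one of its vertices $v$.
Each element is $r$-near at most $2C^r$ vertices.

A \emph{double path} on an interval of integers $[k,j]$ is a sequence of pairs $z_i=(x_i,y_i)$, $k\leq i\leq j$, such that $X=(x_k,\ldots,x_j)$ and $Y=(y_k,\ldots,y_j)$ are vertex-disjoint simple paths.
The \emph{length} of the interval, and of the double path, is $j-k$.
For $k<i\leq j$, the two elements of \emph{step} $i$ are $x_i$ and $y_i$ in the vertex case, and $x_{i-1}x_i$ and $y_{i-1}y_i$ in the edge case.

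A \emph{long path} is a simple path $P=(v_1,\ldots,v_p,w_1,\ldots,w_p)$ with $p\geq p_0$.
A coloring \emph{repeats on $P$} if it colors the elements of $(v_1,\ldots,v_p)$ and of $(w_1,\ldots,w_p)$ with the same sequence of colors.
A repetition on at least $2p_0$ elements gives such a path; in the edge case we drop the last vertex.
A \emph{section} of $P$ is a double path obtained by restricting both halves to the same interval of indices, reading both forwards or both backwards, and calling one of them $X$ and the other $Y$.
If a coloring repeats on $P$, then the two elements of each step of a section have the same color.

The \emph{pattern} of a walk records, for each step, whether it leads to a higher or to a lower vertex.
Let $\up(X)$ count the steps of $X$ that lead to a higher vertex.
A vertex has at most $C$ higher neighbors.
So, among the walks with the same pattern as a given walk $X$ of length $t$,
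\begin{equation}\label{eq:walks}
\begin{aligned}
&\text{at most }C^t\Delta^{\up(X)}\text{ end at a given vertex, and}\\
&\text{at most }C^t\Delta^{t-\up(X)}\text{ start at a given vertex.}
\end{aligned}
\end{equation}

Whenever we specify an object by a string of bits, the decoding procedure is fixed in advance and knows $G$ and its order.

\begin{lemma}[Anchor Lemma]\label{lem:anchor}
Every long path on $2p$ vertices has a section $(X,Y)$ on an interval $[0,t]$ with $t\geq\eta^2p$, and an end of $Y$, called the \emph{anchor}, such that:
\begin{enumerate}
\item[(i)] at most $(C^2\Delta)^t$ pairs of walks $(X',Y')$ have the patterns of $X$ and $Y$, with $X'$ ending at $x_t$ and $Y'$ having the anchor at the same end as $Y$;
\item[(ii)] given the top of $X$, the anchor can be specified by $5\eta t\log\Delta+O(t)$ bits.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:walks}, condition (i) holds if the anchor is $y_0$ and $\up(X)\leq\up(Y)$.
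It also holds if the anchor is $y_t$ and $\up(X)+\up(Y)\leq t$.
Reversing a section replaces each value of $\up$ by $t$ minus that value.

By symmetry, assume that the top of the long path is $w_i$.
Let $v_k$ be the top of the first half, and let $h\leq i$ be the least index with $w_h\prec v_k$.
Then $w_i\in W_{2p}(v)$ for every vertex $v$ of the path, and $w_h\in W_{2p}(v)$ for every $v$ in the first half.

Suppose that $i-h\geq\eta^2p$.
Use the indices from $h$ to $i$, take $X$ from the first half, and choose the direction so that $\up(X)\leq\up(Y)$.
The anchor $y_0$ is $w_h$ or $w_i$, and $O(p)=O(t)$ bits specify it.

Now suppose that $i-h<\eta^2p$.
If $u$ is the vertex preceding $w_h$ on the path, then $v_k\in W_{2p}(u)$.
So, from any vertex of the path, we can specify $w_i$, then $u$ by a walk of length at most $\eta^2p+1$, and then $v_k$.

If $|k-i|\geq\eta p$, use the indices between $k$ and $i$, in a direction with $\up(X)+\up(Y)\leq t$.
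One of the two paths ends at $w_i$ or at $v_k$.
Call it $Y$, and let the anchor be $y_t$.

If $|k-i|<\eta p$, a further walk of length less than $\eta p$ specifies $v_i$.
Use the indices from $i$ to the farther of $1$ and $p$, so that $t\geq(p-1)/2$.
Name the two paths so that $\up(X)\leq\up(Y)$, and let the anchor be $y_0\in\{v_i,w_i\}$.

In both subcases the walks have total length at most $5\eta t$, because $\eta t\geq20$.
Each of their edges costs $\lceil\log\Delta\rceil$ bits, and everything else costs $O(t)$ bits.
\end{proof}

For each element $e$, choose an $m$-element set $M(e)\subseteq L(e)$ uniformly and independently.
Given a set of $m$ colors, $M(e)$ contains at least $n$ of them with probability at most $(m^2/\ell)^n$.
Note that
\begin{equation}\label{eq:rho}
4m^2/\ell\leq\Delta^{-\eps}/\Lambda.
\end{equation}
A double path is \emph{matched} if, in each step, the sublists of the two elements intersect.
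Its \emph{ending} consists of its last pair of vertices and the two elements of its last step.

Let $\F$ be a family of double paths on a common interval $[k,j]$ with $k<j$.
An \emph{answer} of $\F$ is the ending of a matched member, together with a color that lies in the sublists of both elements of that ending.
We call $\F$ \emph{$r$-thin} if $j-k\leq r$, $|\F|\leq C^r\Lambda^{j-k}$, and for every $k<i<j$ and every pair $z$, the members with $z_i=z$ have at most $C^r\Lambda^{j-i}$ different restrictions to $[i,j]$.
The next proof selects witnesses greedily, as in the upper tail bound of Erd\H{o}s and Tetali~\cite{ET}.

\begin{lemma}[Answer Lemma]\label{lem:answer}
There is a constant $c_0=c_0(C,\eps)$ with the following property.
If $\F$ is $r$-thin, then the event that $\F$ has more than $2^{c_0r}$ answers has a cover of weight at most $\Delta^{-D^r}$, which uses only sublists of elements of members of $\F$.
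\end{lemma}

\begin{proof}
Set $n=\lceil4D^r/\eps\rceil$ and $Q=(4nr)^2C^r$, so that $Q=2^{O(r)}$.
Let $Z$ be a set of at most $2nr$ elements.
The \emph{tail} of a member of $\F$ is its restriction to $[i,j]$, where $i$ is the last step with both elements in $Z$, or $i=k$ if there is no such step.
By thinness, there are at most $Q\Lambda^d$ tails of length $d\geq1$.
Members with a tail of length zero have at most $Q$ different endings.
Call a tail of length $d$ \emph{large} if $\Delta^{\eps d}\geq4Q^2$.

Start with $Z=\emptyset$ and repeat the following at most $n$ times: choose a large tail of a matched member, and add the elements of its steps to $Z$.
Consider a fixed sequence of $n$ tails that could be chosen in this way, of total length $d$.
Every step of these tails has an element that occurs in no earlier step.
Hence the event that all the tails are matched has probability at most $(m^2/\ell)^d$, and it uses at most $2d$ sublists.
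By~\eqref{eq:rho}, these events have total weight at most
$$
\Bigl(\sum_{d:\ \Delta^{\eps d}\geq4Q^2}Q\Delta^{-\eps d}\Bigr)^n
\leq\Bigl(\frac12\sum_{d\geq1}\Delta^{-\eps d/2}\Bigr)^n
\leq\Delta^{-\eps n/2}\leq\Delta^{-2D^r}.
$$
For each member of $\F$, take also the event that the two sublists of its last step share at least $n+3r$ colors.
Since $|\F|\leq\Delta^{3r}$, these events have total weight at most $\Delta^{-n}\leq\Delta^{-2D^r}$.

Suppose that none of these events occurs.
Then the process stops early, at a set $Z$ for which no matched member has a large tail.
A tail of length $d$ that is not large satisfies $\Lambda^d\leq(4Q^2)^{2/\eps}$.
So the number of answers is at most $(n+3r)(r+1)Q(4Q^2)^{2/\eps}=2^{O(r)}$.
\end{proof}

Now fix a section $(X,Y)$ and an anchor given by Lemma~\ref{lem:anchor}.
Let $i_1<\cdots<i_q=t$ be the positions $i$ for which $x_i$ is the top of $(x_i,\ldots,x_t)$.
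The vertices $s_a=x_{i_a}$ form the \emph{spine} of $X$, and $s_1$ is the top of $X$.
Let $\nu(j)$ be the least $a$ with $i_a\geq j$.
Then $s_{\nu(j)}$ is the top of $(x_j,\ldots,x_t)$.
Thus $s_1\prec\cdots\prec s_q$, and
\begin{equation}\label{eq:spine}
s_a\in W_r(x_j)\quad\text{whenever $\nu(j)\geq a$ and $|j-i_a|\leq r$.}
\end{equation}

A \emph{query} consists of an interval in $[0,t]$, called its \emph{span}, and a family of double paths on a subinterval $[k,j]$ of the span.
We call $j$ the \emph{target} of the query, and the length $r$ of the span its \emph{size}.
The family must be $r$-thin and must contain the restriction of $(X,Y)$ to $[k,j]$.
The two \emph{tops} of the query are the tops of the restrictions of $X$ and $Y$ to the span.
Its \emph{region} is the set of vertices $v$ such that $W_r(v)$ contains one of the two tops.
We always discard from the family the members that have a vertex outside the region.
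This preserves thinness and keeps the restriction of $(X,Y)$.

The queries in the next lemma depend only on the section and its anchor, and not on the sublists.

\begin{lemma}[Query Lemma]\label{lem:query}
There is a sequence of queries, divided into possibly empty rounds $1,\ldots,q$, with the following properties.
\begin{enumerate}
\item[(i)] The targets are distinct, and the sizes sum to $O(t)$.
\item[(ii)] There is a string of $O(t)$ bits from which the family of any query in round $a$ can be reconstructed, given the anchor, the vertices $s_1,\ldots,s_a$, and the pairs $z_j$ at the targets of the earlier queries.
\item[(iii)] One of the following holds.
\begin{itemize}
\item \emph{Flat case:} for some $a$, at least $\eps t/(5R)$ targets $j$ of round $a$ satisfy $s_a\in W_t(x_j)$.
\item \emph{Steep case:} for at least $\eps t/8$ indices $a$, some target $j$ of the rounds $1,\ldots,a$ satisfies $s_a\in W_R(x_j)$.
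\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $(X',Y')$ uniformly among the pairs of walks in Lemma~\ref{lem:anchor}(i) that satisfy $x'_{i_a}=s_a$ for all $a$.
The pairs $(x'_j,y'_j)$ form a time-dependent Markov chain.
The parts of $X'$ between spine positions are independent.
So, once the patterns, the anchor and the spine positions are known, the initial distribution depends only on $s_1$, and the transition from position $j-1$ to position $j$ depends only on $s_{\nu(j)}$.
Define
$$
\varphi(j)=\log_\Delta\Bigl(\Lambda^j\Pr\bigl[(X',Y')\text{ agrees with }(X,Y)\text{ on }[0,j]\bigr]\Bigr).
$$
The chain started from $z_k$ at position $k$ follows $(X,Y)$ up to position $j$ with probability $\Delta^{\varphi(j)-\varphi(k)}\Lambda^{k-j}$.
Since $\Delta$ is large, Lemma~\ref{lem:anchor}(i) gives
\begin{equation}\label{eq:phi}
\varphi(0)\leq0,\qquad\varphi(j)-\varphi(j-1)\leq2,\qquad\varphi(t)\geq3\eps t/4.
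\end{equation}
We use three kinds of queries.

\smallskip
\emph{The opening query.}
Let $j_0$ be the least position with $\varphi(j_0)>0$, and let $a_0=\nu(j_0)$.
Note that $\varphi(j_0)\leq2$.
The rounds before $a_0$ are empty.
Round $a_0$ begins with a query with span $[0,t]$ and target $j_0$.
Its family consists of the double paths on $[0,j_0]$ that have probability at least $\Lambda^{-j_0}$, and whose restriction to each $[k,j_0]$ has probability at least $\Lambda^{k-j_0}$ given its first pair.
Since probabilities sum to at most one, this family is $t$-thin.
It contains the restriction of $(X,Y)$ by the choice of $j_0$.

\smallskip
\emph{Advancing queries.}
For $a_0\leq a\leq q$ and $j_0\leq j\leq t$, set
$$
\varphi_a(j)=\varphi(j)-\max\{0,\nu(j)-a\}.
$$
The subtracted term pays for guessing the spine vertices that are not yet known in round $a$.
Let $\mu_a$ be the maximum of $\varphi_a$, and let $f_a$ be the last position where it is attained.
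The difference $\varphi_{a+1}(j)-\varphi_a(j)$ equals $1$ for $j>i_a$ and $0$ otherwise.
This gives
\begin{gather}
f_{a+1}=f_a\quad\text{or}\quad f_a\leq i_a<f_{a+1},\label{eq:front}\\
\mu_{a+1}\leq\mu_a+1,\quad\text{and}\quad\mu_{a+1}>\mu_a\ \text{ implies }\ f_{a+1}>i_a.\label{eq:max}
\end{gather}
Put $f_{a_0-1}=j_0$.
If $f_a>f_{a-1}$, then round $a$ has a query on $[f_{a-1},f_a]$ with span $[f_{a-1},i_{\nu(f_a)}]$.
Let $r$ be its size.

To define the family, we record for each $b\geq2$ the rank of $s_b$ in the ordered set $W_{i_b-i_{b-1}}(x_{i_{b-1}+1})$.
These ranks take $O(t)$ bits in total.
A \emph{$b$-successor} of a vertex $s$ is a vertex that has the recorded rank in $W_{i_b-i_{b-1}}(v)$ for some neighbor $v$ of $s$.
Every vertex has at most $\Delta$ such successors, and $s_b$ is a $b$-successor of $s_{b-1}$.
A \emph{guess} is a sequence $s'_1,\ldots,s'_{\nu(f_a)}$ in which $s'_b=s_b$ for $b\leq a$, and $s'_b$ is a $b$-successor of $s'_{b-1}$ for $b>a$.
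A guess defines transition probabilities up to position $f_a$ in the same way as the true spine does.
We set them to zero at states from which the required walks do not exist.

For $f_{a-1}\leq k<f_a$, put $g(k)=\max\{\nu(f_a),a\}-\max\{\nu(k),a\}$.
The family consists of the double paths $(x'_i,y'_i)$ on $[f_{a-1},f_a]$ that start at $z_{f_{a-1}}$ and admit a guess such that, for every $f_{a-1}\leq k<f_a$:
\begin{itemize}
\item $s'_{\nu(k)}\in W_r(x'_k)$;
\item under the guess, the restriction to $[k,f_a]$ has probability at least $\Delta^{g(k)}\Lambda^{k-f_a}$ given its first pair.
\end{itemize}
The restriction of $(X,Y)$ satisfies these conditions with the true spine, by~\eqref{eq:spine} and because $\varphi_a(f_a)\geq\varphi_a(k)$.
To check thinness, fix the pair at position $k$.
There are at most $C^r\Delta^{g(k)}$ possibilities for $s'_{\nu(k)},\ldots,s'_{\nu(f_a)}$.
Each of them determines the transitions on $[k,f_a]$ and allows at most $\Delta^{-g(k)}\Lambda^{f_a-k}$ restrictions.
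So the family is $r$-thin.

By~\eqref{eq:front}, the span of an advancing query ends before the target of the next one.
Hence the sizes of the advancing queries sum to at most $2t$.

\smallskip
\emph{Filling queries.}
After an advancing query, and in the same round, we repeat the following as long as two neighboring targets $k<j$ satisfy $d=j-k>R$.
We take the leftmost such pair.
Choose a pair of walks uniformly among those that go from $z_k$ to $z_j$ with the patterns of $X$ and $Y$ on $[k,j]$.
By~\eqref{eq:walks}, there are at most $(C^d\Delta^{d/2})^2$ such pairs.
This is again a Markov chain.
Define $\psi$ on $[k,j]$ for this chain in the same way as $\varphi$, with $\psi(k)=0$.
As in~\eqref{eq:phi}, the increments of $\psi$ are at most $2$, and $\psi(j)\geq3\eps d/4$.

Call $i\in(k,j)$ a \emph{record} if $\psi(i)$ exceeds all earlier values of $\psi$.
There are at least $3\eps d/8-1\geq\eps d/4$ records.
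For each record $i$, from left to right, we make a query with span $[i',i]$ and target $i$, where $i'$ is the preceding record, or $k$ if there is none.
Its family consists of the double paths on $[i',i]$ that start at $z_{i'}$ and whose restriction to each $[h,i]$ has probability at least $\Lambda^{h-i}$ given its first pair.
As for the opening query, this family is thin and contains the restriction of $(X,Y)$.

These queries have total size at most $d$ and create at least $\eps d/4$ new targets.
Hence the sizes of all filling queries sum to at most $4t/\eps$.
This proves (i).

\smallskip
For (ii), the string records $t$, the patterns, the end at which the anchor lies, the spine positions, the ranks above, the positions $j_0$ and $f_a$, and the records of each filling.
It also records the tops of each query.
For the opening query, they are $s_1$ and a vertex of $W_t(y)$, where $y$ is the anchor.
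For any other query of size $r$, the span starts at an earlier target $k$, and the tops lie in $W_r(x_k)$ and $W_r(y_k)$.
By the estimates above, $O(t)$ bits suffice.

It remains to prove (iii).
After round $a\geq a_0$, the targets include $j_0$ and $f_a$, and neighboring targets differ by at most $R$.

If $\mu_{a_0}\geq\eps t/2$, then $\varphi(f_{a_0})\geq\eps t/2$.
By~\eqref{eq:phi} we get $f_{a_0}-j_0\geq\eps t/4-1\geq\eps t/5$.
So round $a_0$ has at least $\eps t/(5R)$ targets, and the flat case holds by~\eqref{eq:spine}.

Otherwise $\mu_q-\mu_{a_0}>\eps t/4$, since $\mu_q\geq\varphi(t)$.
By~\eqref{eq:max}, more than $\eps t/4$ indices $a>a_0$ satisfy $f_a>i_{a-1}$.
At most $t/R\leq\eps t/8$ of them have $i_a-i_{a-1}>R$.
Let $a$ be one of the others.
As $j_0\leq i_{a-1}<f_a$, after round $a$ there is a target $j$ in $(i_{a-1},i_{a-1}+R]$.
This interval also contains $i_a$, so $s_a\in W_R(x_j)$ by~\eqref{eq:spine}.
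Thus the steep case holds.
\end{proof}

For every long path, fix a section, an anchor and a sequence of queries as above.
Call a query of size $r$ \emph{bad} if its family has more than $2^{c_0r}$ answers.

To handle short repetitions, let $N(e)$ be the set of elements $f\neq e$ such that $e$ is $2p_0$-near a vertex of $f$.
Then $|N(e)|=O(\Delta)$.
Set $n_0=\lceil(2p_0+5)/\eps\rceil$.

\begin{lemma}[Random Filtering Lemma]\label{lem:random}
The sublists $M(e)$ can be chosen so that:
\begin{enumerate}
\item[(i)] for every long path, the sizes of its bad queries sum to at most $\eta t$, where $t$ is the length of its section;
\item[(ii)] for every element $e$, fewer than $n_0$ colors of $M(e)$ lie in $\bigcup_{f\in N(e)}M(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a long path on $2p$ vertices, and its queries of a fixed size $r$.
If the regions of two of them intersect, then some $W_r(v)$ contains a top $s$ of one and a top $s'$ of the other.
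If $s'\preceq s$, this gives $s'\in W_{2r}(s)$.
Since targets are distinct, a vertex is a top of at most $2r+1$ queries of size $r$.
So the intersection graph of these regions has an orientation with outdegrees at most $2C^{2r}(2r+1)$.
Its chromatic number is therefore at most $4C^{2r}(2r+1)+1\leq C^{6r}$.

Suppose that (i) fails for this path.
Then for some $r$ there are more than $\eta t/(r2^r)$ bad queries of size $r$.
At least $\eta tC^{-8r}$ of them have pairwise disjoint regions.
For a fixed set of this many queries with disjoint regions, the covers from Lemma~\ref{lem:answer} use disjoint sets of sublists.
Taking intersections of their members multiplies the weights.
Thus the event that all these queries are bad has a cover of weight at most
$$
\Delta^{-D^r\eta tC^{-8r}}\leq\Delta^{-8p}.
$$
There are at most $2^p$ sets of queries.
So the failure of (i) for this path has a cover of weight at most $2^p\Delta^{-8p}$, which uses only elements within distance $p$ of the path.
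A given element is within that distance of at most $\Delta^{5p}$ paths on $2p$ vertices.
Hence these covers put total weight at most $\sum_{p\geq p_0}2^p\Delta^{-3p}\leq1/4$ on each sublist.

For (ii), fix $e$ and a sequence $f_1,\ldots,f_{n_0}$ of elements of $N(e)$, not necessarily distinct.
Consider the event that one can choose pairwise distinct colors from the sets $M(e)\cap M(f_i)$.
It has weight at most $(4m^2/\ell)^{n_0}$.
By~\eqref{eq:rho}, the failure of (ii) at $e$ has a cover of weight at most $(|N(e)|\Delta^{-1-2\eps})^{n_0}\leq\Delta^{-\eps n_0}$.
A given sublist is used for at most $\Delta^{2p_0+4}$ elements $e$, so these covers put total weight at most $1/\Delta\leq1/4$ on it.
Theorem~\ref{thm:lll} completes the proof.
\end{proof}

From now on, the sublists $M(e)$ are fixed as in Lemma~\ref{lem:random}.
An \emph{$M$-coloring} gives each element $e$ a color from $M(e)$.
A \emph{prediction} is a pair consisting of an element and a color.
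A coloring \emph{confirms} the prediction if it gives that color to that element.

\begin{lemma}[Encoding Lemma]\label{lem:code}
There are maps $\Flat$ and $\Steep$ of the following form.
For a binary string $\sigma$ and a vertex $s$, the value $\Flat(\sigma,s)$ is a set of predictions on distinct elements.
For vertices $s_1\prec\cdots\prec s_a$, the value $\Steep(\sigma,s_1,\ldots,s_a)$ is either undefined or one prediction whose element is $R$-near $s_a$.

If an $M$-coloring $c$ repeats on a long path, then there are an integer $t\geq1$ and a string $\sigma$ of length at most $10\eta t\log\Delta$ for which one of the following holds.
\begin{enumerate}
\item[(a)] For some vertex $s$, the set $\Flat(\sigma,s)$ has at least $\eps t/(5R)$ predictions, their elements are $t$-near $s$, and $c$ confirms all of them.
\item[(b)] There are vertices $s_1\prec\cdots\prec s_q$ and positive integers $r_2,\ldots,r_q$ of sum at most $t$ with $s_{a-1}\in W_{r_a}(s_a)$, such that $\Steep(\sigma,s_1,\ldots,s_a)$ is defined for at least $\eps t/8$ indices $a$, and $c$ confirms all these predictions.
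\end{enumerate}
\end{lemma}

\begin{proof}
Take the section and the queries of a long path on which $c$ repeats.
The section is matched.
So each query has a \emph{true answer}: the ending of the section at the target, together with the color that $c$ gives to both elements of that step.

The string $\sigma$ contains the description of the anchor from Lemma~\ref{lem:anchor} and the string from Lemma~\ref{lem:query}(ii).
It says which case of Lemma~\ref{lem:query}(iii) holds, and for which indices $a$.
Then it lists, query by query, the rank of the true answer among all answers in a fixed order.
A query of size $r$ needs $O(r)$ bits if it is not bad.
In any case it has at most $C^r\Lambda^rm\leq\Delta^{4r}$ answers.
By Lemma~\ref{lem:random}(i), all the ranks take $4\eta t\log\Delta+O(t)$ bits.

Given $\sigma$ and $s_1,\ldots,s_a$, we recover the anchor from $s_1$.
We then go through the queries of the rounds $1,\ldots,a$.
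For each of them we reconstruct the family, compute its answers from $M$, and read off the true answer.
For every target $j$ of these rounds, this yields the element of $X$ in step $j$ and its color under $c$.

In the steep case, for each of the designated indices $a$, let $\Steep$ return one such prediction whose element is $R$-near $s_a$.
By~\eqref{eq:spine}, statement (b) holds with $r_a=i_a-i_{a-1}$.
In the flat case, $O(t)$ further bits specify $s_{a-1},\ldots,s_1$ from $s_a$, again by~\eqref{eq:spine}.
Let $\Flat(\sigma,s_a)$ return those predictions of round $a$ whose elements are $t$-near $s_a$.
This gives (a).

The decoding procedure does not depend on the path or on $c$.
On inputs where it does not produce an output of the required form, let $\Flat$ be empty and $\Steep$ undefined.
Finally, $|\sigma|\leq9\eta t\log\Delta+O(t)\leq10\eta t\log\Delta$.
\end{proof}

\begin{lemma}[Greedy Filtering Lemma]\label{lem:greedy}
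Any lists $M'(e)\subseteq M(e)$ of size $K^{J+1}$ have sublists $M''(e)$ of size at least $K$ such that no $M''$-coloring satisfies Lemma~\ref{lem:code}(b) for any $t\geq1$ and any $\sigma$ of length at most $10\eta t\log\Delta$.
\end{lemma}

\begin{proof}
For vertices $s'\prec s$, let $\kappa(s,s')$ be the sum of $2^{-r-1}C^{-r}$ over all $r\geq1$ with $s'\in W_r(s)$.
Then $\sum_{s'}\kappa(s,s')\leq1/2$, and $\kappa(s,s')\geq(4C)^{-r}$ whenever $s'\in W_r(s)$.

A \emph{history at $s$} is a tuple $(\sigma,s_1,\ldots,s_a)$, where $\sigma$ is any binary string and $s_1\prec\cdots\prec s_a=s$.
Its \emph{mass} is
$$
4^{-|\sigma|-1}K^{n}\prod_{b=2}^a\kappa(s_b,s_{b-1}),
$$
where $n$ counts the indices $b\leq a$ for which $\Steep(\sigma,s_1,\ldots,s_b)$ is defined.

We process the vertices from the highest to the lowest.
At a vertex $s$, we shrink the list of every element that is $R$-near $s$ by a factor of exactly $K$.
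Each list is shrunk at most $J$ times, so at least $K$ colors remain.
A history is \emph{alive} if, for each defined prediction $\Steep(\sigma,s_1,\ldots,s_b)$ with $b\leq a$, the color is still in the list of the element just after $s_b$ is processed.
We maintain that the alive histories at each processed vertex have total mass at most $1$.

When we reach $s$, consider the histories at $s$ that have $a=1$ or extend an alive history by the vertex $s$.
Omit for the moment the factor $K$ contributed by a prediction at $s$.
Their total mass is then at most
$$
\sum_\sigma4^{-|\sigma|-1}+\sum_{s'\prec s}\kappa(s,s')\leq\frac12+\frac12=1.
$$
Charge each of these histories to its prediction at $s$, if it has one.
In each list to be shrunk, keep the $1/K$ fraction of colors with the least charge.
At most a $1/K$ fraction of the charged mass stays alive, which compensates for the omitted factor.
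So the invariant holds at $s$.

If a coloring from the final lists satisfied (b), then $(\sigma,s_1,\ldots,s_q)$ would be alive.
Its mass would be at least
$$
\tfrac14\,\Delta^{-20\eta t}(4C)^{-t}K^{\eps t/8}.
$$
Since $20\eta<\beta\eps/8$ and $\Delta$ is large, this exceeds $1$, a contradiction.
\end{proof}

We can now put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:order}, every $H$-minor-free graph $G$ has a $C$-order with $C$ depending only on $H$.
We show that lists of size $\ell=\lceil4\Delta^{1+4\eps}\rceil$ suffice when $\Delta$ is large.
This is enough, because $\eps$ is arbitrary and $\Delta$ was used only as an upper bound on the degrees.

Choose sublists $M(e)$ by Lemma~\ref{lem:random}.
From each $M(e)$, remove the colors that lie in $M(f)$ for some $f\in N(e)$.
At least $m-n_0\geq K^{J+1}$ colors remain, and we keep exactly $K^{J+1}$ of them as $M'(e)$.
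Let $M''(e)$ be the lists given by Lemma~\ref{lem:greedy}.

Color each element $e$ uniformly and independently from $M''(e)$.
Consider the triples $(t,\sigma,s)$ such that $t\geq1$, $|\sigma|\leq10\eta t\log\Delta$, and $\Flat(\sigma,s)$ consists of at least $\eps t/(5R)$ predictions whose elements are $t$-near $s$.
For each triple, take the event that all these predictions are confirmed.
It has weight at most $(2/K)^{\eps t/(5R)}$.
For a given $t$, an element is used by at most $4C^t\Delta^{10\eta t}$ of these events.
Since $10\eta<\beta\eps/(5R)$ and $\Delta$ is large,
$$
\sum_{t\geq1}4C^t\Delta^{10\eta t}(2/K)^{\eps t/(5R)}\leq\frac12.
$$
By Theorem~\ref{thm:lll}, some $M''$-coloring $c$ avoids all these events.

The coloring $c$ satisfies neither (a) nor (b) of Lemma~\ref{lem:code}, so it repeats on no long path.
Suppose that it has a repetition on fewer than $2p_0$ elements.
Let $f$ be an element of this repetition that contains the top of its path, and let $e$ be the corresponding element in the other half.
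Then $f\in N(e)$, so $c(e)\notin M(f)$.
This contradicts $c(e)=c(f)$.
Hence $c$ is non-repetitive.
\end{proof}

\section{Discussion}

The proof applies to every class of graphs that have $C$-orders for a fixed $C$.
We have not tried to optimize the dependence on $\eps$.

For edges, the exponent in Theorem~\ref{thm:main} is optimal.
We do not know whether planar graphs are non-repetitively $O(\Delta)$-edge-choosable.

For vertices, we have no matching lower bound.
The trees of Fiorenzi et al.~\cite{FOOZ} show that lists of size $\Omega(\log\Delta/\log\log\Delta)$ can be necessary.
Our argument stops at exponent one because two vertices of a planar graph can be joined by roughly $\Delta^{t/2}$ paths of length $t$.
Two such families give roughly $\Delta^t$ pairs of paths, and random sublists eliminate these only when the lists have size about $\Delta$ or more.
It would be interesting to decide whether lists of size $\Delta^{1-\delta}$ suffice for the vertices of planar graphs, for some $\delta>0$.

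\end{document}
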